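\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.7cm]{geometry}
\newcommand\RR{\mathbb R}
\newcommand\ZZ{\mathbb Z}
\newcommand\fg{{\mathfrak g}}
\newcommand\fri{{\mathfrak i}}
\newcommand\fj{{\mathfrak j}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fl{{\mathfrak l}}
\newcommand\fb{{\mathfrak b}}
\newcommand\fd{{\mathfrak d}}
\newcommand\fz{{\mathfrak z}}
\newcommand\so{\mathfrak{so}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\osc{\mathfrak{osc}}
\newcommand\GL{\mathit{GL}}
\newcommand\La{{\textstyle\bigwedge}}
\newcommand\ip{\langle\cdot\,,\cdot\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Span}{span}
\newcommand\proof{\noindent{\sl Proof. }}
\newcommand{\qed}{\hspace*{\fill}\hbox{$\Box$}\vspace{2ex}}
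\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{de}{Definition}[section]
\newtheorem{ex}{Example}[section]
\newtheorem{re}{Remark}[section]
\newtheorem{lm}{Lemma}[section]
\begin{document}
\title{Trivectors and the Classification of Metric Lie Algebras\\
with Maximal Isotropic Centre or of Index 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
\noindent
We give a short proof of the results of Kath and Olbrich on indecomposable
metric Lie algebras whose centre is maximal isotropic or whose index is $2$.
It uses neither extension theory nor cohomology nor the Levi decomposition.
One trace computation gives the structure of these algebras. Normal form,
isomorphy and decomposability are then read off from the coefficients of a
single trivector.
\end{abstract}
\tableofcontents

\section{Introduction}

This note is concerned with finite-dimensional real Lie algebras $\fg$ that
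carry a non-degenerate invariant symmetric bilinear form $\ip$. They are called
metric Lie algebras, and isomorphisms between them have to preserve the form.
We call $\fg\ne0$ indecomposable if $0$ and $\fg$ are its only non-degenerate
ideals. In the signature $(p,q)$ the number $p$ counts the negative directions,
and the index is $\min(p,q)$. The centre $\fz(\fg)$ is maximal isotropic if the
form vanishes on it and its dimension equals the index.

The indecomposable algebras of index $1$ were found by Medina \cite{M85}.
Medina and Revoy \cite{MR85} showed how to build the general ones by repeated
double extension, a procedure which leaves open which of the results are
indecomposable and which are isomorphic. Kath and Olbrich \cite{KO04} settled
these questions for two classes. For maximal isotropic centre they proved a
structure theorem and a classification scheme, and they evaluated the scheme for
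centres of dimension at most three (Theorem~2.1, Section~5 and Theorem~5.1 of
their paper). For index $2$ they obtained a complete list (Theorem~6.1), which
had been announced in \cite{BK03}. Their method is a theory of twofold
extensions, whose equivalence classes form a non-linear cohomology set. It was
extended to arbitrary metric Lie algebras in \cite{KO06}.

The most direct treatment known to us is due to de Medeiros, Figueroa-O'Farrill,
M\'endez-Escobar and Ritter \cite[Section~2.1]{MFMR09}, who derive a normal form
for maximal isotropic centre by solving the Jacobi identity in a Witt basis.
They use that Euclidean metric Lie algebras are reductive and that derivations
of semisimple Lie algebras are inner, and they transform the brackets by two
explicit isometries of $\fg$. They also note an ambiguity of the normal form and
a necessary condition for indecomposability. Criteria for isomorphy and
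indecomposability, and the algebras of index $2$ with one-dimensional centre,
lie outside the scope of that section.

Here we reprove all the results of \cite{KO04} listed above. The argument rests
on two observations.

The first is that the Casimir operator of an indecomposable metric Lie algebra
with non-zero centre is nilpotent. If the centre is maximal isotropic, the trace
of this operator is, up to sign, a sum of squares. Its vanishing says that
$\fg'/\fz(\fg)$ is abelian, where $\fg'=[\fg,\fg]$. So no semisimple part has to
be found and split off.

The second is that the trivector $\omega$ which encodes the bracket lies in
$\La^3\fg'$, and that the form on $\fg'$ is semi-definite with radical
$\fz(\fg)$. We may therefore add central vectors to an orthonormal system in
$\fg'$ at will. This takes the place of the cohomology set and of the explicit
isometries. The normal form is obtained by completing a product, its uniqueness
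by expanding the product again, and the decomposability criterion follows from
uniqueness.

Several ingredients are borrowed. The description of metric Lie algebras by
3-forms is well known, and it is used for classification in \cite{PU07} and
\cite{DPU12}. The normal form itself is that of \cite{KO04} and \cite{MFMR09}.
The divisibility argument in Proposition~\ref{nf} occurs in \cite{MFMR09}, where
the 4-form of a metric 3-Lie algebra is also decomposed as we decompose
$\omega$. Lemma~\ref{fit} is a standard use of Fitting's lemma. The trace of the
Casimir operator is a multiple of the scalar curvature, which is known to be
unchanged by double extension \cite{BK03}. Finally, the appeal to Lie's theorem
in Lemma~\ref{one} and the subsequent reduction to a Lorentzian matrix are taken
from \cite{KO04}.

Sections~\ref{S2} to~\ref{S4} prove the classification scheme
(Theorem~\ref{scheme}), and Section~\ref{S5} evaluates it for small centres
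(Theorem~\ref{table}). These sections need only linear algebra.
Section~\ref{S6} contains the classification in index $2$ (Theorem~\ref{two}).
There we also use Cartan's criterion, Lie's theorem and, for the simple
algebras, the Cartan decomposition.

\section{A normal form}\label{S2}

We begin by translating brackets into trivectors. Let $\fg$ be a vector space
with a non-degenerate inner product, extended to $\La\fg$ by determinants, and
let $\iota_X$ be the contraction with $\langle X,\cdot\rangle$. The formula
\[
\langle[X,Y],T\rangle=\langle\omega,X\wedge Y\wedge T\rangle,
\qquad\text{that is,}\qquad [X,Y]=\iota_Y\iota_X\omega,
\]
identifies the antisymmetric brackets for which $\ip$ is invariant with the
trivectors $\omega\in\La^3\fg$. If $(e_a)$ and $(e^a)$ are dual bases of $\fg$,
then the Jacobi identity is equivalent to
\begin{equation}\label{jac}
\sum_a \iota_{e_a}\omega\wedge\iota_{e^a}\omega=0.
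\end{equation}
Indeed, the inner product of the left hand side with
$T_1\wedge\dots\wedge T_4$ is twice the sum of
$\langle[T_1,T_2],[T_3,T_4]\rangle=\langle[[T_1,T_2],T_3],T_4\rangle$ over the
cyclic permutations of $T_1,T_2,T_3$. A vector $T$ is central if and only if
$\iota_T\omega=0$, and invariance gives $\fg'=\fz(\fg)^\perp$. Hence
$\omega\in\La^3\fg'$.

Now let $\fg$ have signature $(l,l+n)$ and let $\fz\subset\fg$ be an isotropic
subspace of dimension $l$. Then $\fz^\perp$ is positive semi-definite with
radical $\fz$. By a {\em frame} we mean an orthonormal system of $n$ vectors in
$\fz^\perp$. Adding arbitrary elements of $\fz$ to the vectors of a frame gives
another frame. The orthogonal complement of a frame has signature $(l,l)$, so it
contains an isotropic complement of $\fz$, which we identify with $\fz^*$. Thus
every frame belongs to a decomposition
\begin{equation}\label{witt}
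\fg=\fz\oplus\RR^n\oplus\fz^*,\qquad
\langle Z+A+L,Z+A+L\rangle=|A|^2+2L(Z).
\end{equation}
In a basis adapted to (\ref{witt}), each pair $(e_a,e^a)$ outside the frame
contains a vector of $\fz$. So if $\fz$ is central, only the frame contributes
to (\ref{jac}).

\begin{de}
Let $\fz$ be a real vector space of dimension $l\ge1$. A datum
$(\lambda,\alpha,\gamma)$ on $\fz$ consists of
\begin{itemize}
\item non-zero vectors $\lambda^1,\dots,\lambda^m\in\fz$, where $m\ge0$,
\item linearly independent $\alpha_1,\dots,\alpha_k\in\La^2\fz$ with
      $\sum_i\alpha_i\wedge\alpha_i=0$, where $k\ge0$,
\item a trivector $\gamma\in\La^3\fz$.
\end{itemize}
\end{de}

\begin{ex}\label{model}{\rm
Given a datum, take the space (\ref{witt}) with $n=2m+k$, denote the standard
basis of $\RR^n$ by $X_1,Y_1,\dots,X_m,Y_m,A_1,\dots,A_k$, and put
\begin{equation}\label{NF}
\omega=\gamma+\sum_i\alpha_i\wedge A_i+\sum_j\lambda^j\wedge X_j\wedge Y_j.
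\end{equation}
We have $\iota_{A_i}\omega=\alpha_i$, while $\iota_{X_j}\omega$ and
$\iota_{Y_j}\omega$ are divisible by $\lambda^j$ and so have square zero. Hence
(\ref{jac}) holds, and we obtain a metric Lie algebra
$\fd(\lambda,\alpha,\gamma)$. In it $\fz$ is central, and the non-zero brackets
are given, for $L,L'\in\fz^*$, by
\begin{gather*}
[L,L']=\gamma(L,L',\cdot)+\sum_i\alpha_i(L,L')A_i,\qquad
[A_i,L]=\alpha_i(L,\cdot),\\
[L,X_j]=L(\lambda^j)Y_j,\qquad [L,Y_j]=-L(\lambda^j)X_j,\qquad
[X_j,Y_j]=\lambda^j.
\end{gather*}
}
\end{ex}

If the trivector of a metric Lie algebra $\fg$ is written as in (\ref{NF}) for
some frame and some datum, we speak of a {\em normal form} of $\fg$. By
(\ref{witt}) we then have $\fg\cong\fd(\lambda,\alpha,\gamma)$.

The {\em Casimir operator} $C$ of a metric Lie algebra is defined by
$\langle CX,Y\rangle=\tr(\ad X\ad Y)$.

\begin{lm}\label{fit}
If $\fg$ is indecomposable and $\fz(\fg)\ne0$, then $C$ is nilpotent.
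\end{lm}
\proof
The operator $C$ is self-adjoint and commutes with $\ad\fg$. For large $N$ the
ideal $\ker C^N$ meets its orthogonal complement $\im C^N$ trivially, so it is
non-degenerate. It contains $\fz(\fg)$ and therefore equals $\fg$.
\qed

\begin{pr}\label{ab}
Let $\fg$ be indecomposable of signature $(l,l+n)$, $l\ge1$, with maximal
isotropic centre $\fz$. Then $[\fg',\fg']\subset\fz$.
\end{pr}
\proof
In dual bases we have $\tr C=-\sum_{a,b}\langle[e_a,e_b],[e^a,e^b]\rangle$. As
in (\ref{jac}), only a frame $e_1,\dots,e_n$ contributes. Lemma~\ref{fit} gives
\[
\sum_{a,b=1}^n\langle[e_a,e_b],[e_a,e_b]\rangle=0.
\]
Since $\fg'$ is positive semi-definite with radical $\fz$, every $[e_a,e_b]$
lies in $\fz$.
\qed

\begin{pr}\label{nf}
Let $\fg$ be a metric Lie algebra of signature $(l,l+n)$, $l\ge1$, with maximal
isotropic centre $\fz$. If $[\fg',\fg']\subset\fz$, then $\fg$ has a normal form
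with a datum on $\fz$.
\end{pr}
\proof
The abelian Lie algebra $\fg/\fg'$, whose dual space is $\fz$, acts on the
Euclidean space $\fg'/\fz$ by commuting antisymmetric maps. Bringing these into
block diagonal form, we find a frame $X_j,Y_j,A_i$ and non-zero
$\lambda^j\in\fz$ such that for all $T\in\fg$
\begin{equation}\label{rep}
[T,X_j]\equiv\langle\lambda^j,T\rangle Y_j,\qquad
[T,Y_j]\equiv-\langle\lambda^j,T\rangle X_j,\qquad
[T,A_i]\equiv0\quad\bmod\fz.
\end{equation}
By invariance, $[X_j,Y_j]=\lambda^j$, and all other pairs of frame vectors
commute. This determines the terms of $\omega\in\La^3\fg'$ which contain at
least two frame vectors. Thus
\[
\omega=\gamma+\sum_i\alpha_i\wedge A_i
+\sum_j\big(\lambda^j\wedge X_j\wedge Y_j+\xi_j\wedge X_j+\eta_j\wedge Y_j\big)
\]
with $\gamma\in\La^3\fz$ and $\alpha_i,\xi_j,\eta_j\in\La^2\fz$. With squares
taken in the exterior algebra, (\ref{jac}) reads
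\begin{equation}\label{sq}
\sum_i\alpha_i^2+\sum_j(\xi_j-\lambda^j\wedge Y_j)^2
+\sum_j(\eta_j+\lambda^j\wedge X_j)^2=0.
\end{equation}
The coefficients of $Y_j$ and $X_j$ give
$\xi_j\wedge\lambda^j=\eta_j\wedge\lambda^j=0$. Hence
$\xi_j=-\lambda^j\wedge y_j$ and $\eta_j=\lambda^j\wedge x_j$ for some
$x_j,y_j\in\fz$, and the $j$-th summand in the last sum for $\omega$ is
\[
\lambda^j\wedge(X_j+x_j)\wedge(Y_j+y_j)-\lambda^j\wedge x_j\wedge y_j.
\]
We pass to the frame $X_j+x_j,Y_j+y_j,A_i$ and absorb the second term into
$\gamma$. Then $\omega$ has the shape (\ref{NF}), and (\ref{sq}) reduces to
$\sum_i\alpha_i^2=0$. Finally, if $\sum_i c_i\alpha_i=0$, then $\sum_i c_iA_i$
is central, so all $c_i$ vanish.
\qed

\section{The isomorphism problem}\label{S3}

Next we determine how far the datum depends on the frame.

\begin{de}
Two data $(\lambda,\alpha,\gamma)$ and $(\bar\lambda,\bar\alpha,\bar\gamma)$ on
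$\fz$ are equivalent if they have the same $m$ and $k$ and if
\[
\bar\lambda^j=\pm S\lambda^{\pi(j)},\qquad
\bar\alpha_i=\sum_hU_{ih}\,S\alpha_h,\qquad
\bar\gamma=S\Big(\gamma+\sum_i\alpha_i\wedge t_i\Big)
\]
for some $S\in\GL(\fz)$, $U\in O(k)$, $t_1,\dots,t_k\in\fz$, some permutation
$\pi$ and some choice of signs.
\end{de}

\begin{pr}\label{iso}
Two data on $\fz$ are equivalent if and only if there is an isomorphism
$\fd(\lambda,\alpha,\gamma)\to\fd(\bar\lambda,\bar\alpha,\bar\gamma)$ which
preserves $\fz$.
\end{pr}
\proof
The action of $S$ is realised by the isometry $S\oplus\Id\oplus(S^*)^{-1}$. The
other operations are changes of frame. We permute the pairs $(X_j,Y_j)$, change
the signs of some $Y_j$, replace $A_i$ by $A_i-t_i$, and apply $U$ to the $A_i$.

For the converse we may assume, after applying a suitable $S$, that the
isomorphism is the identity on $\fz$. Then we have two normal forms of the same
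trivector, with frames $X_j,Y_j,A_i$ and $\bar X_j,\bar Y_j,\bar A_i$. Both
satisfy (\ref{rep}). So the non-zero weights of the representation on
$\fz^\perp/\fz$ are the $\pm\sqrt{-1}\,\lambda^j$, its space of invariants is
spanned by the classes of the $A_i$, and the same is true with bars. It follows
that $\bar\lambda$ agrees with $\lambda$ up to order and signs. It also follows
that, after an orthogonal change of the $A_i$ and $\alpha_i$,
\[
\bar A_i=A_i-t_i,\qquad \bar X_j=X'_j+x_j,\qquad \bar Y_j=Y'_j+y_j,
\]
where $t_i,x_j,y_j\in\fz$ and the $X'_j,Y'_j$ form a basis of the span of the
$X_j,Y_j$. We insert this into the second normal form and compare the terms of
degree one and zero in the first frame:
\begin{align*}
\sum_i\alpha_i\wedge A_i&=\sum_i\bar\alpha_i\wedge A_i
 +\sum_j\big(\bar\lambda^j\wedge x_j\wedge Y'_j
 -\bar\lambda^j\wedge y_j\wedge X'_j\big),\\
\gamma&=\bar\gamma-\sum_i\bar\alpha_i\wedge t_i
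 +\sum_j\bar\lambda^j\wedge x_j\wedge y_j.
\end{align*}
The first equation gives $\bar\alpha_i=\alpha_i$ and
$\bar\lambda^j\wedge x_j=0$. The second then becomes
$\bar\gamma=\gamma+\sum_i\alpha_i\wedge t_i$.
\qed

\section{Decomposability and the classification scheme}\label{S4}

\begin{de}
A datum is split if there is a decomposition $\fz=\fz_1\oplus\fz_2$ with
$\fz_1,\fz_2\ne0$ such that each $\lambda^j$ and each $\alpha_i$ lies in
$\La\fz_1$ or in $\La\fz_2$, and $\gamma\in\La^3\fz_1+\La^3\fz_2$. A datum is
indecomposable if it is not equivalent to a split one and $(l,m)\ne(1,0)$.
\end{de}

\begin{pr}\label{dec}
The metric Lie algebra $\fd=\fd(\lambda,\alpha,\gamma)$ is indecomposable if and
only if its datum is indecomposable. In this case its centre is $\fz$.
\end{pr}
\proof
For a split datum $\fd$ is the orthogonal sum of two algebras as in
Example~\ref{model}. For $(l,m)=(1,0)$ it is abelian of dimension two. In both
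cases it is decomposable.

Now let the datum be indecomposable, and let $T$ be central. Comparing
coefficients in $\iota_T\omega=0$ gives
\[
T\perp\lambda^j,X_j,Y_j,\qquad \iota_T\alpha_i=0,\qquad
\iota_T\gamma+\sum_i\langle T,A_i\rangle\alpha_i=0.
\]
Suppose that $\langle T,Z\rangle=1$ for some $Z\in\fz$. Then $\iota_T$ also
annihilates $\bar\gamma=\gamma+\sum_i\langle T,A_i\rangle\alpha_i\wedge Z$, so
the equivalent datum $(\lambda,\alpha,\bar\gamma)$ lies in
$\La(\fz\cap T^\perp)$. If $l>1$, it is split by
$\fz=(\fz\cap T^\perp)\oplus\RR Z$. If $l=1$, then $m=0$. Both cases are
excluded, so $T\in\fz^\perp$. Then $\iota_T\gamma=0$, and the independence of
the $\alpha_i$ shows that $T$ is orthogonal to the whole frame. Hence $T\in\fz$.

Suppose that $\fd=\fg_1\oplus\fg_2$ is an orthogonal sum of non-zero ideals.
Then $\fz=\fz(\fg_1)\oplus\fz(\fg_2)$. Each $\fz(\fg_\nu)$ is maximal isotropic
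in $\fg_\nu$, because its orthogonal complement $\fg_\nu'\subset\fz^\perp$ is
positive semi-definite. It is non-zero, because $\fg_\nu$ is solvable and so
$\fg'_\nu\ne\fg_\nu$. Moreover,
$[\fg'_\nu,\fg'_\nu]\subset\fz\cap\fg_\nu=\fz(\fg_\nu)$. By Proposition~\ref{nf}
both ideals have normal forms. Their sum is a normal form of $\fd$ with a split
datum. By Proposition~\ref{iso} this datum is equivalent to the given one, a
contradiction.
\qed

\begin{theo}\label{scheme}
Let $l\ge1$ and $n\ge0$. The assignment
$(\lambda,\alpha,\gamma)\mapsto\fd(\lambda,\alpha,\gamma)$ induces a bijection
from the equivalence classes of indecomposable data on $\RR^l$ with $2m+k=n$
onto the isomorphism classes of indecomposable metric Lie algebras of signature
$(l,l+n)$ with maximal isotropic centre.
\end{theo}
\proof
The map is well defined by Propositions~\ref{iso} and~\ref{dec}. The same
propositions show that it is injective, since isomorphisms preserve centres. It
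is surjective by Propositions~\ref{ab}, \ref{nf} and~\ref{dec}.
\qed

\begin{re}{\rm
Put $\fl=\fz^*$ and $\alpha=\sum_i\alpha_i\otimes A_i$. Then
$\fd(\lambda,\alpha,\gamma)$ is the twofold extension
$\fd_{\alpha,\gamma}(m,k,l,\lambda)$ of \cite{KO04}, the quadratic condition
imposed there on $\alpha$ is $\sum_i\alpha_i\wedge\alpha_i=0$, and regularity
means that the centre is $\fz$. So Theorem~\ref{scheme} and
Proposition~\ref{dec} contain \cite[Theorem~2.1]{KO04}. The equivalence classes
of indecomposable data form the orbit space in \cite[Section~5]{KO04}.}
\end{re}

\section{Centres of dimension two and three}\label{S5}

Fix a basis $Z_1,\dots,Z_l$ of $\fz$ and abbreviate $Z_{12}=Z_1\wedge Z_2$, and
so on. Writing $\lambda^j=\sum_a\lambda^j_aZ_a$, we regard $\lambda$ as an
$m\times l$ matrix with non-zero rows $\lambda^j$ and with columns
$\lambda_a\in\RR^m$. Let $E\subset\RR^m$ be the span of the columns. For $l=3$
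we also put
\[
F=\RR\lambda_3,\qquad
B=\lambda_2\lambda_2^\top+\lambda_3\lambda_3^\top,\qquad
v=[\lambda_1]\in\RR^m/\im B.
\]
The group $\Gamma_m=\mathfrak S_m\ltimes(\ZZ_2)^m$ acts on $\RR^m$, and hence on
the matrices $\lambda$, by signed permutations.

\begin{theo}\label{table}
Let $l\in\{2,3\}$. Up to isomorphism, the indecomposable metric Lie algebras of
signature $(l,l+n)$ with maximal isotropic centre are exactly the algebras
$\fd(\lambda,\alpha,\gamma)$ with $2m+k=n$ in the following table.
\begin{center}\rm\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|p{4.6cm}|p{4.9cm}|}\hline
$l$&$k$&$\alpha$&$\gamma$&condition on the $\lambda^j$&$\vartheta(\lambda)$\\
\hline\hline
2&0&--&0&not contained in a union of two lines (so $m\ge3$)&$E$\\\hline
2&1&$Z_{12}$&0&none&$(E,\ \pm\lambda_1\wedge\lambda_2)$\\\hline\hline
3&0&--&0&not contained in a union of a plane and a line (so $m\ge4$)&$E$\\\hline
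3&0&--&$Z_{123}$&none&$(E,\ \lambda_1\wedge\lambda_2\wedge\lambda_3)$\\\hline
3&1&$Z_{12}$&0&those with $\lambda^j_3\ne0$ are not contained in a line
 (so $m\ge2$)&$(E,\ F,\ \pm\lambda_1\wedge\lambda_2\in\La^2(E/F))$\\\hline
3&2&$Z_{12},Z_{13}$&0&none&$(B,v)$ modulo\newline
 $(B,v)\sim(c^2B,c^{-1}v)$, $c\in\RR^*$\\\hline
3&3&$Z_{12},Z_{13},Z_{23}$&0&none&$\lambda\lambda^\top$\\\hline
\end{tabular}
\end{center}
Algebras from different lines of the table, or with different $m$, are not
isomorphic. Within one line, $\lambda$ and $\bar\lambda$ give isomorphic
algebras if and only if $\vartheta(\bar\lambda)=\vartheta(\sigma\lambda)$ for
some $\sigma\in\Gamma_m$.
\end{theo}
\proof
We apply Theorem~\ref{scheme}. The condition $\sum_i\alpha_i\wedge\alpha_i=0$ is
void since $\La^4\fz=0$.

First we normalise $(\alpha,\gamma)$. If $l=2$ or $k=0$, it suffices to rescale.
Let $l=3$ and $k\ge1$. Then $\alpha_1\wedge\fz=\La^3\fz$, so we can make
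$\gamma=0$. A map $S\in\GL(\fz)$ acts on $\La^2\fz$ by its cofactor matrix
$\det S\cdot(S^{-1})^\top$, and every matrix of positive determinant arises in
this way. Hence any basis of $\La^2\fz$ can be moved to
$\pm(Z_{12},Z_{13},Z_{23})$, and the sign is absorbed by $O(k)$. This gives the
pairs $(\alpha,\gamma)$ in the table. They are distinguished by $k$ and, if
$k=0$, by whether $\gamma$ vanishes.

Next we decide which of these data are equivalent to split ones. For $l=2$ a
split datum has $k=0$, and its $\lambda^j$ lie on two lines. For $l=3$ it has
$\gamma=0$ and $k\le1$, and its $\lambda^j$ lie in the union of a plane $P$ and a
line, where $\La^2P=\RR\alpha_1$ if $k=1$. So a datum which satisfies the
condition in the table is not equivalent to a split one. A datum which violates
it is itself split, since the two subspaces can always be chosen complementary.

It remains to find the orbits on the matrices $\lambda$ of the group $G$ of all
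$S\in\GL(\fz)$ which fix $\gamma$ and preserve $\alpha$ up to $O(k)$. We use the
following facts about two real $m\times r$ matrices. They differ by a right
factor in $\GL(r)$ if and only if they have the same column space. The factor
can be chosen with determinant $1$ (or $\pm1$) if and only if, in addition, the
exterior products of the columns agree (up to sign). Here, if the product is
zero, the matrix has a kernel, along which the determinant of the factor can be
changed freely. Finally, $M$ and $\bar M$ differ by a right factor in $O(r)$ if
and only if $MM^\top=\bar M\bar M^\top$.

In the first four lines $G$ is $\GL(2)$, $\{\det S=\pm1\}$, $\GL(3)$ and
$\{\det S=1\}$. In the last line $\La^2S$ has to be orthogonal. This means that
any two singular values of $S$ have product $1$, so $G=O(3)$. The facts above
settle these five cases.

For $l=3$ and $k=1$, the group $G$ consists of the maps which preserve
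$\Span\{Z_1,Z_2\}$ and have determinant $\pm1$ on it. Such maps rescale
$\lambda_3$, transform $(\lambda_1,\lambda_2)$ by a matrix of determinant
$\pm1$, and add arbitrary multiples of $\lambda_3$ to $\lambda_1$ and
$\lambda_2$. The claim follows from the facts above, applied in $\RR^m/F$.

For $k=2$, every $S\in G$ preserves the line
$\RR Z_1=\{Z\mid Z\wedge\alpha_1=Z\wedge\alpha_2=0\}$. A map with
$SZ_1=c^{-1}Z_1$ belongs to $G$ if and only if it induces an element of
$c\cdot O(2)$ on $\fz/\RR Z_1$. Such maps multiply $(\lambda_2,\lambda_3)$ from
the right by an element of $c\cdot O(2)$, and they replace $\lambda_1$ by an
arbitrary element of $c^{-1}\lambda_1+\Span\{\lambda_2,\lambda_3\}$. Since
$\Span\{\lambda_2,\lambda_3\}=\im B$, the claim follows again.
\qed

\section{The classification in index 2}\label{S6}

\begin{ex}{\rm
For $D\in\so(1,q-1)$ let $\fd_D=\RR Z\oplus\RR^{1,q-1}\oplus\RR L$, where $Z$
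and $L$ are null vectors orthogonal to $\RR^{1,q-1}$ with
$\langle Z,L\rangle=1$. We let $Z$ be central and put
\[
[L,X]=DX,\qquad [X,Y]=\langle DX,Y\rangle Z\qquad (X,Y\in\RR^{1,q-1}).
\]
The trivector is $Z\wedge\delta$, where $\delta$ is the bivector corresponding
to $D$. It satisfies (\ref{jac}) because $Z\wedge Z=0$. So $\fd_D$ is a solvable
metric Lie algebra of signature $(2,q)$. If $D\ne0$, its centre is
$\RR Z\oplus\ker D$. For $\mu\in\RR^r$, $r\ge0$, we define
\[
D_\mu=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus
\begin{pmatrix}0&-\diag(\mu)\\ \diag(\mu)&0\end{pmatrix}
\quad\text{on}\quad\RR^{1,1}\oplus\RR^{2r}.
\]
}
\end{ex}

\begin{ex}{\rm
Let $\lambda$ be an $m\times2$ matrix with non-zero rows and with columns
$\lambda_1,\lambda_2$. We denote the algebra of Example~\ref{model} with $l=2$
by $\osc(\lambda_1,\lambda_2)$ if $k=0$, and by $\fd(\lambda_1,\lambda_2)$ if
$k=1$ and $\alpha_1=Z_{12}$.}
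\end{ex}

\begin{theo}\label{two}
Let $\fg$ be an indecomposable metric Lie algebra of signature $(2,q)$. Either
$\fg$ is $\fsl(2,\RR)$ with a multiple of the Killing form, or exactly one of
the following holds.
\begin{enumerate}
\item The centre is one-dimensional, $q=2r+2$ with $r\ge0$, and
$\fg\cong\fd_{D_\mu}$ for a unique $\mu$ with $0<\mu^1\le\dots\le\mu^r$.
\item The centre is two-dimensional, $q=2m+2$ with $m\ge3$, and
$\fg\cong\osc(\lambda_1,\lambda_2)$, where the rows of $\lambda$ are non-zero
and not contained in a union of two lines. The $\Gamma_m$-orbit of
$\Span\{\lambda_1,\lambda_2\}$ is a complete isomorphism invariant.
\item The centre is two-dimensional, $q=2m+3$ with $m\ge0$, and
$\fg\cong\fd(\lambda_1,\lambda_2)$, where the rows of $\lambda$ are non-zero.
The $\Gamma_m$-orbit of
$(\Span\{\lambda_1,\lambda_2\},\pm\lambda_1\wedge\lambda_2)$ is a complete
isomorphism invariant.
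\end{enumerate}
Every algebra in these three families is indecomposable and has the stated
signature.
\end{theo}

We need two lemmas.

\begin{lm}\label{centre}
Let $\fg$ be indecomposable of index at most $2$, and neither simple nor
one-dimensional. Then $\fz(\fg)$ is isotropic and non-zero.
\end{lm}
\proof
A central vector which is not null would span a proper non-degenerate ideal, so
$\fz(\fg)$ is isotropic. Let $\fj$ be a non-zero proper ideal. Then
$\fri=\fj\cap\fj^\perp$ is a non-zero isotropic ideal. The Lie algebra
$\fg/\fri^\perp$ has dimension $\dim\fri\in\{1,2\}$ and is therefore solvable.
Hence $\fg'\ne\fg$, that is, $\fz(\fg)\ne0$.
\qed

\begin{lm}\label{one}
Let $\fg$ be indecomposable of signature $(2,q)$ with one-dimensional centre
$\fz$. Then the metric Lie algebra $\fb=\fg'/\fz$, which has signature
$(1,q-1)$, is abelian.
\end{lm}
\proof
For $X,Y\in\fg'$ the map $\ad X\ad Y$ sends $\fg$ into $\fg'$ and $\fz$ to zero,
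so it has the same trace on $\fg$ as on $\fb$. The Casimir operator of $\fg$
preserves $\fg'$ and annihilates $\fz$, and it therefore induces the Casimir
operator of $\fb$. The latter is thus nilpotent by Lemma~\ref{fit}.

Write $\fb$ as an orthogonal sum of indecomposable ideals. None of them is
simple, since a simple Lie algebra has a non-degenerate Killing form. By
Lemma~\ref{centre}, a summand of dimension greater than one is Lorentzian with
maximal isotropic centre. By Theorem~\ref{scheme} it is an algebra as in
Example~\ref{model} with $l=1$ and $m\ge1$, so it is solvable but not nilpotent.
Consequently $\fb$ and $\fg$ are solvable. Now Lie's theorem shows that $\fg'$,
and with it $\fb$, is nilpotent. So all summands are one-dimensional.
\qed

\noindent{\sl Proof of Theorem \ref{two}. }
Suppose first that $\fg$ is not simple. By Lemma~\ref{centre} its centre is
isotropic of dimension one or two. If the dimension is two, the centre is
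maximal isotropic. All assertions about the second and third family are then the
case $l=2$ of Theorem~\ref{table}.

Let the centre be $\RR Z$. Choose a null vector $L$ with $\langle Z,L\rangle=1$
and identify $\fb$ with $\{Z,L\}^\perp\cong\RR^{1,q-1}$. By Lemma~\ref{one} the
trivector $\omega\in\La^3(\RR Z\oplus\fb)$ has no component in $\La^3\fb$. Hence
$\fg\cong\fd_D$. Since the centre is $\RR Z$, the map $D$ is non-zero and
invertible. Conversely, such a $\fd_D$ is indecomposable, because each non-zero
orthogonal summand is solvable and so contributes to the centre.

The map $D$ describes the action of a generator of $\fg/\fg'$ on $\fg'/\RR Z$.
It is therefore determined by $\fg$ up to conjugation by $O(1,q-1)$ and up to a
non-zero factor. Both changes can be realised, the second by rescaling $L$ and
$Z$.

To normalise $D$, split off $D$-invariant Euclidean planes as long as possible.
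What remains contains an invariant line or an invariant plane which is not
Euclidean. Such a plane contains one or two null lines, and these are invariant.
So $D$ has a real eigenvalue, which we scale to $1$. By antisymmetry $-1$ is an
eigenvalue too. Eigenvectors for $1$ and $-1$ are null, so they span a
Lorentzian plane, whose orthogonal complement is Euclidean. Thus we may take
$D=D_\mu$ with $0<\mu^1\le\dots\le\mu^r$, and $q=2r+2$. The spectrum
$\pm1,\pm\sqrt{-1}\,\mu^j$ shows that $\mu$ is unique.

Finally, let $\fg$ be simple. Then $\dim\fg\ge3$, so the form is indefinite. We
use two standard facts, see \cite[Chapters~III, VIII and~X]{H78}. A real simple
Lie algebra either is a complex simple Lie algebra regarded as a real one, or
has a simple complexification. If it is non-compact, it has a Cartan
decomposition $\fk\oplus\fp$, where the Killing form is negative definite on the
subalgebra $\fk$ and positive definite on its orthogonal complement $\fp$, and
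$\fk$ acts faithfully and irreducibly on $\fp$.

If $\fg$ were complex, with complex structure $I$, then
\[
\langle I[X,Y],IT\rangle=-\langle Y,[IX,IT]\rangle=-\langle[X,Y],T\rangle .
\]
So $I$ would reverse the sign of the form, and the signature would be $(s,s)$
with $s=\dim_{\mathbb C}\fg\ge3$. Hence the complexification of $\fg$ is simple,
and by Schur's lemma $\ip$ is a multiple of the Killing form. Therefore $\fk$ or
$\fp$ is two-dimensional. A two-dimensional subalgebra of $\so(\fp)$ is abelian,
so irreducibility gives $\dim\fp\le2$ in either case. Then $\fk$ embeds into
$\so(2)$ and $\dim\fg=3$, that is, $\fg\cong\fsl(2,\RR)$.
\qed

\end{document}
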